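\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\fh}{\mathfrak h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[The Oseen vortices operator]{A commutator proof of the pseudospectral and spectral bounds for the Oseen vortices operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Wei and Zhang which settled Gallay's conjecture on the Navier--Stokes equations linearized at a rapidly rotating Oseen vortex. The pseudospectral and the spectral lower bounds both follow from one elementary inequality for the commutator of the nonlocal advection operator with dilations.
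\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous incompressible fluid in $\R^2$ with unit viscosity. Its vorticity $\omega$ and velocity $v$ satisfy
\begin{equation}\label{eq:NS}
\partial_t\omega-\Delta\omega+v\cdot\nabla\omega=0,\qquad v=K_{BS}*\omega,\qquad K_{BS}(\xi)=\frac{\xi^\perp}{2\pi|\xi|^2}.
\end{equation}
Writing $\omega(t,X)=t^{-1}W(\log t,X/\sqrt t)$ turns \eqref{eq:NS} into
\[
\partial_\tau W+(K_{BS}*W)\cdot\nabla W=LW,\qquad L=\Delta+\frac\xi2\cdot\nabla+1.
\]
The Lamb--Oseen vortices are the equilibria $\alpha\cG$, where $\alpha\in\R$ is the circulation Reynolds number and
\[
\cG(\xi)=\frac1{4\pi}e^{-|\xi|^2/4},\qquad v^G=K_{BS}*\cG=\frac{\xi^\perp}{2\pi|\xi|^2}\big(1-e^{-|\xi|^2/4}\big).
\]
By a theorem of Gallay and Wayne \cite{GW}, every solution with integrable data converges to one of them. The linearization at $\alpha\cG$ is $L-\alpha\Lambda$, with
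\[
\Lambda W=v^G\cdot\nabla W+(K_{BS}*W)\cdot\nabla\cG .
\]
We study it in the complex Hilbert space $Y=L^2(\R^2,\cG^{-1}d\xi)$. Rotation has no effect on $\ker\Lambda$, so one passes to the restrictions $L_\perp,\Lambda_\perp$ to $(\ker\Lambda)^\perp$ and sets
\[
\Sigma(\alpha)=\inf\Re\spec(-L_\perp+\alpha\Lambda_\perp),\qquad
\Psi(\alpha)=\Big(\sup_{\lambda\in\R}\big\|(L_\perp-\alpha\Lambda_\perp-i\lambda)^{-1}\big\|\Big)^{-1}.
\]
The following statement was conjectured by Gallay \cite{Ga1} and proved by Li, Wei and Zhang \cite{LWZ}.

\begin{theorem}\label{thm:main}
There is $C>0$ such that, for $|\alpha|\ge8\pi$,
\[
\Sigma(\alpha)\ge C^{-1}|\alpha|^{1/2},\qquad C^{-1}|\alpha|^{1/3}\le\Psi(\alpha)\le C|\alpha|^{1/3}.
\]
\end{theorem}

Before \cite{LWZ}, Maekawa \cite{Mae} had shown that both quantities diverge with $|\alpha|$. Gallagher, Gallay and Nier \cite{GGN} had found the exponents for a one-dimensional model. Deng had obtained the exponent $1/3$ without the nonlocal term \cite{De1}, and for the full operator on a smaller subspace \cite{De2}.

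The proof in \cite{LWZ} removes the nonlocal term from the angular modes $|k|=1$ by a wave operator. For $|k|\ge2$ it splits the stream function at the critical layer. Both parts distinguish several regimes of $\lambda$ and $\alpha$. See \cite{Ga3} for an exposition and \cite{Ga2} for a nonlinear application. Ibrahim, Maekawa and Masmoudi \cite[Section 4]{IMM} outlined another approach to the resolvent bound, with no wave operator. It combines an abstract theorem with coercive estimates for the inviscid operator, modelled on their analysis of the Kolmogorov flow.

The purpose of this paper is to prove Theorem \ref{thm:main} by a shorter route. We also recover the bounds of \cite{LWZ} in each angular mode, uniformly in the mode (Theorems \ref{thm:res} and \ref{thm:spec}). In the variable $x=|\xi|^2/4$, each mode is governed by an operator $A+i\beta B$, where $A$ is a harmonic oscillator and $B$ is bounded, selfadjoint and nonlocal. The key point is that
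\begin{equation}\label{eq:key}
\Re\big\langle Bw,\,xw'+\tfrac12w\big\rangle\ge c\int_0^\infty\min(x,x^{-1})|w|^2\,dx\qquad\text{for }w\perp\ker B,
\end{equation}
in every mode, including $|k|=1$. The left side is unchanged when a real constant is subtracted from $B$. Hence the resolvent estimate can be proved for all $\lambda$ at once, and the critical layer never has to be located. The left side is also, up to a constant factor, the derivative of $\langle Bw,w\rangle$ under dilation. Hence a small complex dilation gives the spectral bound.

Several ingredients come from earlier work. Positive commutators go back to Mourre \cite{Mo}. Grenier, Nguyen, Rousset and Soffer \cite{GNRS} applied them to shear flows, in a form localized away from the edges of the spectrum. Testing the equation against the advection term is a device of hypocoercivity \cite{Vi,GGN}, used for resolvents in \cite{IMM}. Complex dilation \cite{AC} was applied to this problem in \cite{GGN,LWZ}, and our quasimode is essentially that of \cite[Section 4.4]{LWZ}. For $|k|\ge2$, our proof of \eqref{eq:key} is an infinitesimal version of the computation in \cite[Section 6.2]{LWZ}. What we add is the case $|k|=1$ of \eqref{eq:key} and the derivation of the resolvent estimate from \eqref{eq:key}. No result of \cite{LWZ} is used.

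\section{Spectral analysis of the linearized operator}\label{sec:facts}

We collect the standard facts that we need; see \cite{GW,Ga1}. The operator
\[
\mathcal L=-\cG^{-1/2}L\cG^{1/2}=-\Delta+\frac{|\xi|^2}{16}-\frac12
\]
is the harmonic oscillator in $L^2(\R^2)$. It is selfadjoint with compact resolvent, and its graph norm is equivalent to $\sum_{|a|+|b|\le2}\|\xi^a\partial^bu\|_{L^2}$. On functions of the form $u(|\xi|)e^{ik\theta}$ it has the simple eigenvalues $|k|/2+n$, $n=0,1,\dots$. The corresponding eigenfunctions are polynomials times $e^{-|\xi|^2/8}$.

The operator $\Lambda$ is skew-symmetric in $Y$ and relatively compact with respect to $L$. Thus $L-\alpha\Lambda$, defined on the domain of $L$, has compact resolvent. It commutes with rotations.

Finally, $\ker\Lambda$ is spanned by the radial functions and $\partial_1\cG,\partial_2\cG$ \cite{Mae}. We recover this fact at the end of Section \ref{sec:coer}.

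\section{Reduction to one-dimensional operators}

We separate the angular modes as in \cite{De2,LWZ}, but use $x=|\xi|^2/4$ as the radial variable. From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2=L^2(\R_+,dx)$, and the inner product is linear in its first argument. The constants $c,C>0$, and those implied by $\lesssim$ and $\sim$, are independent of $\alpha$, $k$ and $\lambda$. Put
\[
g(x)=e^{-x/2},\qquad\sigma(x)=\frac{1-e^{-x}}x=\int_0^1e^{-tx}\,dt .
\]
If $W=\sum_kg(x)w_k(x)e^{ik\theta}$, then $\|W\|_Y^2=16\pi^2\sum_k\|w_k\|^2$. We have
\[
L=\Delta+x\partial_x+1,\qquad \Lambda=\frac1{8\pi}\big(\sigma-e^{-x}(-\Delta)^{-1}\big)\partial_\theta .
\]
In the mode $k\ne0$, the operator $-\Delta=-\partial_xx\partial_x+\frac{k^2}{4x}$ is inverted by the integral operator $K_k$ with kernel
\[
K_k(x,y)=\frac1{|k|}\min\Big(\frac xy,\frac yx\Big)^{|k|/2}.
\]
Therefore $-L+\alpha\Lambda$ acts on $w_k$ as
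\[
H_k=A_k+i\beta_kB_k,\qquad\beta_k=\frac{\alpha k}{8\pi},
\]
where
\[
A_k=-\partial_xx\partial_x+\frac{k^2}{4x}+\frac x4-\frac12,\qquad B_kw=\sigma w-gK_k[gw].
\]

The unit vector $F=x^{1/2}e^{-x/2}$ in the modes $k=\pm1$ corresponds to $\partial_1\cG\pm i\partial_2\cG$. Direct calculation gives $A_1F=\frac12F$ and $K_1[gF]=x^{1/2}\sigma$, so that $B_1F=0$. Let $E_k=F^\perp$ for $|k|=1$ and $E_k=L^2$ for $|k|\ge2$. This space reduces $A_k$ and $B_k$, and
\begin{equation}\label{eq:sum}
-L_\perp+\alpha\Lambda_\perp\ \text{ is unitarily equivalent to }\ \bigoplus_{k\ne0}H_k|_{E_k}.
\end{equation}
Since $|\beta_k|\ge|\beta_1|=|\alpha|/8\pi$, Theorem \ref{thm:main} follows from \eqref{eq:sum} and Theorems \ref{thm:res} and \ref{thm:spec} below.

The operators $A_k,B_k$ are real and depend only on $|k|$, and complex conjugation reverses the sign of $\beta_k$. Both theorems are trivial when $\beta_k=0$. In the proofs we therefore assume $k\ge1$ and $\beta_k>0$, and we drop the index $k$.

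By Section \ref{sec:facts}, $A\ge\frac12$, and $\|xw\|+\|xw'\|\lesssim\|Aw\|$ for $w\in D(A)$. The form domain $V$ of $A$ is compactly embedded in $L^2$. It consists of the $w\in H^1_{\rm loc}(\R_+)$ for which
\[
\|w\|_V^2=\int_0^\infty\Big(x|w'|^2+\Big(\frac{k^2}{4x}+\frac x4\Big)|w|^2\Big)dx
\]
is finite. For $w\in D(A)$ and $v\in V$ we have $\langle Aw,w\rangle=\|w\|_V^2-\frac12\|w\|^2$, and hence
\begin{equation}\label{eq:A}
\|w\|_V^2\le2\langle Aw,w\rangle,\qquad|\langle Aw,v\rangle|\le\|w\|_V\|v\|_V .
\end{equation}
We also use the weight
\[
\rho(x)=-x\sigma'(x)=\frac{N(x)}x,\qquad N(x)=\int_0^xte^{-t}\,dt=1-(1+x)e^{-x},
\]
and write $\|w\|_\rho=\|\rho^{1/2}w\|$. Clearly $N\le\min(1,x^2/2)$ and $\rho\sim\min(x,x^{-1})$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:interp}
\|w\|^2\le\|w\|_\rho\|\rho^{-1/2}w\|\lesssim\|w\|_\rho\|w\|_V .
\end{equation}

\begin{lemma}\label{lem:K}
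Let $x^{1/2}\omega\in L^2$ and $\psi=K\omega$. Then
\[
\|x^{1/2}\psi'\|+k\|x^{-1/2}\psi\|\le6\|x^{1/2}\omega\|,\qquad 0\le\langle K\omega,\omega\rangle\le4\|x^{1/2}\omega\|^2 .
\]
\end{lemma}

\begin{proof}
On the multiplicative group $(\R_+,dx/x)$, the function $\psi$ is the convolution of $x\omega$ with a positive kernel of mass $4/k^2$. Moreover $|x\psi'|\le\frac k2K[|\omega|]$. Young's inequality gives the upper bounds. The form is nonnegative because $K(x,y)=(xy)^{-k/2}\int_0^{\min(x,y)}t^{k-1}dt$, so that
\[
\langle K\omega,\omega\rangle=\int_0^\infty t^{k-1}\Big|\int_t^\infty y^{-k/2}\omega(y)\,dy\Big|^2dt.\qedhere
\]
\end{proof}

In particular $B$ is bounded and selfadjoint on $L^2$.

\section{Resolvent estimate of $H_k$}

\begin{theorem}\label{thm:res}
For all $k\ne0$, $\lambda\in\R$ and $w\in D(A_k)\cap E_k$,
\[
\|(H_k-i\lambda)w\|\gtrsim|\beta_k|^{1/3}\|w\|.
\]
If $|\beta_1|\ge1$, there are $\lambda\in\R$ and $0\neq v\in D(A_1)\cap E_1$ such that $\|(H_1-i\lambda)v\|\lesssim|\beta_1|^{1/3}\|v\|$.
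\end{theorem}

\subsection{Coercive estimate of the commutator}\label{sec:coer}

The dilations $U_\zeta w(x)=\zeta^{1/2}w(\zeta x)$, $\zeta>0$, form a unitary group with skew-adjoint generator
\[
Sw=xw'+\tfrac12w,\qquad D(S)=\{w\in L^2:xw'\in L^2\}.
\]
As $K(x,y)$ is homogeneous of degree zero, $B(\zeta)=U_\zeta BU_\zeta^{-1}$ is given by
\begin{equation}\label{eq:Bz}
B(\zeta)w(x)=\sigma(\zeta x)w(x)-\int_0^\infty\zeta e^{-\zeta(x+y)/2}K(x,y)w(y)\,dy .
\end{equation}
Let $Q(w)=-\frac d{d\zeta}\langle B(\zeta)w,w\rangle\big|_{\zeta=1}$. With $\omega=gw$, this is
\begin{equation}\label{eq:Q}
Q(w)=\|w\|_\rho^2+\iint\Big(1-\frac{x+y}2\Big)K(x,y)\,\omega(y)\overline{\omega(x)}\,dx\,dy .
\end{equation}
Differentiating $\langle BU_\zeta^{-1}w,U_\zeta^{-1}w\rangle$ instead, and using $\Re\langle w,Sw\rangle=0$, we find
\begin{equation}\label{eq:virial}
Q(w)=2\Re\langle(B-\nu)w,Sw\rangle\qquad\text{for all }w\in D(S),\ \nu\in\R .
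\end{equation}

\begin{lemma}\label{lem:Q}
For every $w\in L^2$,
\[
Q(w)\ge\tfrac14\|w\|_\rho^2\quad\text{if }k\ge2,\qquad
Q(w)\ge c\|w\|_\rho^2-C|\langle w,F\rangle|^2\quad\text{if }k=1.
\]
\end{lemma}

\begin{proof}
Both cases lead to the kernel $\min(x,y)^2=\int_0^{\min(x,y)}2t\,dt$. By Fubini's theorem,
\begin{align}
\int_0^\infty\min(x,y)^2e^{-y}\,dy&=\int_0^x2te^{-t}\,dt=2N(x),\label{eq:m0}\\
\int_0^\infty\min(x,y)^2ye^{-y}\,dy&=\int_0^x2t(1+t)e^{-t}\,dt=6N(x)-2x^2e^{-x}.\label{eq:m1}
\end{align}

\smallskip\noindent\textbf{Case 1.} $k\ge2$.
Write $1-\frac{x+y}2=(1-\frac x2)(1-\frac y2)-\frac{xy}4$. By Lemma \ref{lem:K}, the first product contributes a nonnegative amount to \eqref{eq:Q}. For the second we use $xyK(x,y)\le\frac12\min(x,y)^2$ and
\[
2|\omega(x)\omega(y)|\le\frac yxe^{-y}|w(x)|^2+\frac xye^{-x}|w(y)|^2 .
\]
By symmetry and \eqref{eq:m1},
\[
\iint\frac{xy}4K(x,y)|\omega(x)\omega(y)|\,dx\,dy\le\frac18\int_0^\infty\frac{6N(x)}x|w(x)|^2\,dx=\frac34\|w\|_\rho^2 .
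\]

\smallskip\noindent\textbf{Case 2.} $k=1$.
Now $(x+y)K(x,y)=\sqrt{xy}+\min(x,y)^2/\sqrt{xy}$. Put $w=Fq$ and $dp=N(x)e^{-x}dx$. The measure $p$ has mass $\frac14$, and $\|w\|_\rho^2=\int|q|^2dp$. We discard the term $\langle K\omega,\omega\rangle\ge0$ from \eqref{eq:Q} and use \eqref{eq:m0}:
\begin{align*}
Q(w)+\frac12|\langle w,F\rangle|^2&\ge\int|q|^2\,dp-\frac12\iint\min(x,y)^2e^{-x-y}q(y)\overline{q(x)}\,dx\,dy\\
&=\frac14\iint\min(x,y)^2e^{-x-y}|q(x)-q(y)|^2\,dx\,dy .
\end{align*}
As in Doeblin's argument for Markov chains, we bound the kernel from below by a product. Since $N\le\min(1,x^2/2)$, we have $\min(x,y)^2\ge2N(x)N(y)$. With the mean $m=4\int q\,dp$, this gives
\[
Q(w)+\frac12|\langle w,F\rangle|^2\ge\frac12\iint|q(x)-q(y)|^2\,dp(x)\,dp(y)=\frac14\|w-mF\|_\rho^2 .
\]
Finally $m=\langle w,F\rangle-\langle w-mF,F\rangle$ and $\rho^{-1/2}F\in L^2$. Hence $\|w\|_\rho\lesssim\|w-mF\|_\rho+|\langle w,F\rangle|$, and the claim follows.
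\end{proof}

Together, \eqref{eq:virial} and Lemma \ref{lem:Q} give \eqref{eq:key}. They also identify $\ker\Lambda$. If $w\in E$ and $Bw=0$, then $w=\sigma^{-1}gK[gw]$ lies in $D(S)$ by Lemma \ref{lem:K}. So $Q(w)=0$, and $w=0$.

\subsection{Proof of the lower bound}

Let $\nu=\lambda/\beta$, and consider $T=A+i\beta(B-\nu)$ on $E$. Its adjoint is $A-i\beta(B-\nu)$, with the same domain. As $A\ge\frac12$, the operator $T$ has a compact inverse, and $\mu=\|T^{-1}\|^{-1}\ge\frac12$. We must show that $\beta\lesssim\mu^3$.

\smallskip\noindent\textbf{Step 1. Extremal functions.}
Let $f$ be a unit eigenvector of $(T^{-1})^*T^{-1}$ for its largest eigenvalue $\mu^{-2}$, and set $w=\mu T^{-1}f$. Then $f,w\in D(A)\cap E$ and
\[
Tw=\mu f,\qquad T^*f=\mu w,\qquad\|w\|=\|f\|=1 .
\]
Pair the first equation with $w$ and the second with $f$, and take real parts. By \eqref{eq:A},
\begin{equation}\label{eq:energy}
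\|w\|_V^2\le2\mu,\qquad\|f\|_V^2\le2\mu .
\end{equation}
The point of this choice is that the source $f$ inherits a weighted bound. Define
\[
\psi=K[gw],\qquad h=(B-\nu)w=(\sigma-\nu)w-g\psi,\qquad Z=\|x^{1/2}h\| .
\]
Lemma \ref{lem:K} gives
\begin{equation}\label{eq:psi}
\|x^{1/2}g\psi\|+\|xg\psi\|_V\lesssim\|x^{1/2}\psi'\|+k\|x^{-1/2}\psi\|\lesssim\|x^{1/2}gw\|\lesssim\|w\|_\rho .
\end{equation}
Since $xw\in L^2$, we also have $xh\in L^2$.

\smallskip\noindent\textbf{Step 2. Lower bound for $Z$.}
By Lemma \ref{lem:Q}, \eqref{eq:virial} and \eqref{eq:energy},
\[
\|w\|_\rho^2\lesssim Q(w)=2\Re\langle h,Sw\rangle\le2Z\|x^{-1/2}Sw\|\lesssim\mu^{1/2}Z .
\]
By \eqref{eq:interp} and \eqref{eq:energy}, $1\lesssim\mu^{1/2}\|w\|_\rho$. These two inequalities imply
\begin{equation}\label{eq:lower}
\mu^{-1/2}\lesssim\|w\|_\rho\lesssim\mu Z .
\end{equation}

\smallskip\noindent\textbf{Step 3. Upper bound for $Z$.}
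Pair the equation $Aw+i\beta h=\mu f$ with $xh=aw-xg\psi$, where $a=x(\sigma-\nu)$. The imaginary part reads
\begin{equation}\label{eq:Z}
\beta Z^2=\mu\Im\langle f,xh\rangle+\Im\langle Aw,xg\psi\rangle-\Im\langle Aw,aw\rangle .
\end{equation}
By \eqref{eq:energy}, the first term is $O(\mu^{3/2}Z)$. By \eqref{eq:A}, \eqref{eq:energy} and \eqref{eq:psi}, the second is $O(\mu^{1/2}\|w\|_\rho)$. For the third, integration by parts gives
\[
\Im\langle Aw,aw\rangle=\Im\langle xw',a'w\rangle .
\]
Indeed, this is clear for finite sums of eigenfunctions of $A$. Both sides are continuous in the graph norm of $A$, because $a/x$ and $a'$ are bounded. Now $a'=\sigma-\nu-\rho$, so that
\[
a'w=h+g\psi-\rho w .
\]
Using \eqref{eq:psi} and $x\rho\le1$, we obtain
\[
|\Im\langle Aw,aw\rangle|\le\|x^{1/2}w'\|\,\|x^{1/2}a'w\|\lesssim\mu^{1/2}\big(Z+\|w\|_\rho\big).
\]
Since $\|w\|_\rho\lesssim\mu Z$ and $\mu\ge\frac12$, every term on the right of \eqref{eq:Z} is $O(\mu^{3/2}Z)$. Thus $\beta Z\lesssim\mu^{3/2}$. On the other hand $Z\gtrsim\mu^{-3/2}$ by \eqref{eq:lower}. Therefore $\beta\lesssim\mu^3$. \qed

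\subsection{Sharpness of the pseudospectral bound}

Let $k=1$ and $R=\beta^{1/3}\ge1$. Fix $0\ne\eta\in C_0^\infty(0,1)$ with $\int_0^1e^{-t/2}\eta(t)\,dt=0$, and take
\[
v(x)=(R/x)^{1/2}\eta(x-R),\qquad\lambda=\beta\sigma(R).
\]
Then $v\perp F$, $\|v\|\sim1$ and $\|Av\|\lesssim R$. Since $|\sigma'|\le x^{-2}$, we have $|\sigma-\sigma(R)|\le R^{-2}$ on the support of $v$. By Lemma \ref{lem:K},
\[
\|gK[gv]\|\lesssim\|x^{1/2}gv\|\lesssim R^{1/2}e^{-R/2}\lesssim R^{-2}.
\]
Hence $\|(H-i\lambda)v\|\lesssim R+\beta R^{-2}=2\beta^{1/3}$. This finishes the proof of Theorem \ref{thm:res}. \qed

\section{Spectral lower bound}

\begin{theorem}\label{thm:spec}
For all $k\ne0$, every eigenvalue $z$ of $H_k|_{E_k}$ satisfies $\Re z\gtrsim|\beta_k|^{1/2}$.
\end{theorem}

Fix such an eigenvalue. The spectrum of $A$ on $E$ lies in $[1,\infty)$, so $\Re z\ge1$.

\subsection{Complex deformation}

Let $\Omega=\{\zeta\in\C:|\zeta-1|<\frac12\}$. By Lemma \ref{lem:K} and dominated convergence, \eqref{eq:Bz} defines a holomorphic family of bounded operators on $L^2$ for $\zeta\in\Omega$. For $w,v\in V$ set
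\[
\fh_\zeta(w,v)=\int_0^\infty\Big(\frac1\zeta\Big(xw'\bar v'+\frac{k^2}{4x}w\bar v\Big)+\frac{\zeta x}4w\bar v\Big)dx-\frac12\langle w,v\rangle+i\beta\langle B(\zeta)w,v\rangle .
\]
Then $\fh_1$ is the form of $H$, and $\fh_\zeta(U_\zeta w,U_\zeta v)=\fh_1(w,v)$ for real $\zeta$.

\begin{lemma}\label{lem:def}
For every $\zeta\in\Omega$ there is $w\in V$ with $\|w\|=1$ such that
\begin{equation}\label{eq:eig}
\fh_\zeta(w,v)=z\langle w,v\rangle\qquad\text{for all }v\in V.
\end{equation}
If $k=1$, then $\langle w,F_{\bar\zeta}\rangle=0$, where $F_\zeta=x^{1/2}e^{-\zeta x/2}$.
\end{lemma}

\begin{proof}
Using the inner product of $V$, write $\fh_\zeta(w,v)-z\langle w,v\rangle=(P(\zeta)w-J(\zeta)w,v)_V$, where $P(\zeta)$ represents the integral in the definition of $\fh_\zeta$. Both families are holomorphic. The operator $P(\zeta)$ is invertible by the Lax--Milgram lemma, since $\Re\zeta>0$. The operator $J(\zeta)$ is compact, since $V\subset L^2$ is compact. Thus \eqref{eq:eig} has a nonzero solution exactly when $1$ is an eigenvalue of $P(\zeta)^{-1}J(\zeta)$.

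We apply the analytic Fredholm theorem \cite[Theorem VII.1.9]{Ka}: for a holomorphic family of compact operators on a connected open set, the parameters at which $1$ is an eigenvalue either fill the set or have no accumulation point in it. Dilating an eigenfunction of $H$ solves \eqref{eq:eig} for every real $\zeta\in\Omega$. So there is a nonzero solution for every $\zeta\in\Omega$.

Let $k=1$. From $AF=\frac12F$ and $BF=0$ we get, for each fixed $u\in V$ and real $\zeta$,
\[
\fh_\zeta(u,F_{\bar\zeta})=\tfrac12\langle u,F_{\bar\zeta}\rangle .
\]
Both sides are holomorphic in $\zeta$, so the identity holds on $\Omega$. Taking $u=w$ and comparing with \eqref{eq:eig} gives $(z-\frac12)\langle w,F_{\bar\zeta}\rangle=0$, and $z\ne\frac12$.
\end{proof}

\begin{lemma}\label{lem:taylor}
For $w\in L^2$ and $0<\varepsilon\le\frac14$,
\[
-\Im\langle B(1+i\varepsilon)w,w\rangle\ge\varepsilon Q(w)-C\varepsilon^2\|w\|_\rho^2 .
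\]
\end{lemma}

\begin{proof}
Let $b(\zeta)=\langle B(\zeta)w,w\rangle$. For $\zeta\in\Omega$ we have
\[
|\partial_\zeta\sigma(\zeta x)|\le x\int_0^1te^{-tx/2}\,dt=2\rho(x/2)\lesssim\rho(x),\qquad
\big|\partial_\zeta\big(\zeta e^{-\zeta(x+y)/2}\big)\big|\le\gamma(x)\gamma(y),
\]
where $\gamma(x)=(1+x)e^{-x/4}$. As $x\gamma^2\lesssim\rho$, Lemma \ref{lem:K} gives $|b'|\lesssim\|w\|_\rho^2$ on $\Omega$. By Cauchy's estimate, $|b''(\zeta)|\lesssim\|w\|_\rho^2$ for $|\zeta-1|\le\frac14$. The lemma follows from Taylor's formula, because $b(1)$ and $b'(1)=-Q(w)$ are real.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spec}}

Let $\zeta=1+i\varepsilon$ with $0<\varepsilon\le\frac14$, and let $w$ be given by Lemma \ref{lem:def}. If $k=1$, then $|F-F_{\bar\zeta}|\le\varepsilon xF$, and so
\[
|\langle w,F\rangle|=|\langle w,F-F_{\bar\zeta}\rangle|\le\varepsilon\|\rho^{-1/2}xF\|\,\|w\|_\rho\lesssim\varepsilon\|w\|_\rho .
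\]
For every $k\ge1$, Lemmas \ref{lem:Q} and \ref{lem:taylor} now give
\[
-\Im\langle B(\zeta)w,w\rangle\ge(c\varepsilon-C\varepsilon^2)\|w\|_\rho^2 .
\]
Fix $\varepsilon$ to be an absolute constant with $C\varepsilon\le c/2$. Take $v=w$ in \eqref{eq:eig}. The real part, together with \eqref{eq:interp}, yields
\[
\Re z+\frac12\ge\frac{\|w\|_V^2}{1+\varepsilon^2}+\frac{c\varepsilon}2\beta\|w\|_\rho^2\gtrsim\beta^{1/2}\|w\|_V\|w\|_\rho\gtrsim\beta^{1/2}.
\]
Since $\Re z\ge1$, we conclude that $\Re z\gtrsim\beta^{1/2}$. This proves Theorem \ref{thm:spec}, and with it Theorem \ref{thm:main}. \qed

\end{document}
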